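# Strong uniqueness for planar vector fields via Cauchy integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note gives a short proof of the strong uniqueness theorem of Berhanu and Hounie for bounded one-sided solutions of locally integrable planar vector fields. Green's formula on a rectangle and the jump formula for Cauchy integrals replace the Baouendi–Treves approximation theorem.

## Introduction

Let
$$
L=\frac{\partial}{\partial y}+a(x,y)\frac{\partial}{\partial x}
$$
have a smooth complex coefficient near the origin of $\mathbb R^2$, and let $u$ be a bounded solution of $Lu=0$ on the side $y>0$, with weak boundary value $bu$ on $y=0$. How small can $bu$ be if $u$ does not vanish identically near the origin? For a general $L$ it can be zero, by an example of Cohen [C]. For a locally integrable $L$ it cannot, as follows from the Baouendi–Treves approximation theorem ([BT], [T]). For the Cauchy–Riemann operator (see [Du]) it cannot even satisfy
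$$
\int_{-\delta}^{\delta}\ln|bu(x)|\,dx=-\infty. \tag{0.1}
$$

Berhanu and Hounie [BH1, Theorem 1.2] characterized the locally integrable vector fields for which (0.1) forces $u$ to vanish. Related results are due to Jöricke [J] for CR functions, to Cordaro [Co] for approximate solutions, and to Berhanu and Hounie [BH2, Section 6] for boundary values vanishing on a set of positive measure.

The proof in [BH1], the only one we know, represents $u$ as a function of a first integral $Z$. A separate lemma first gives the existence of $bu$. A bounded, almost everywhere convergent boundary version of the approximation theorem [HM] then produces a holomorphic function $U$ on a Lipschitz domain, and $U$ is extended by its nontangential limits. The identity $u=U\circ Z$ is obtained from a case analysis of the fibers of $Z$ and from uniqueness in the Cauchy problem. Finally, $bu$ is identified with boundary values of $U$, and the classical theorem is applied.

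Here we reach the classical theorem directly. By Green's formula, the Cauchy integral of $u\,dZ$ over the boundary of a rectangle vanishes near infinity, and we use this fact twice. When the images under $Z$ of the bottom and top sides are disjoint, the integral vanishes on one side of the bottom curve, so it has boundary value $bu$ on the other. Thus (0.1) gives $bu=0$. The bottom side then contributes nothing, so for a rectangle of any height the integral vanishes on both sides of the top curve. Its jump across that curve, which is $u$, must be zero. The argument needs no approximation theorem and no information on the fibers of $Z$. The existence of $bu$ and uniqueness in the Cauchy problem are proved along the way.

The tools have a long history. Stokes' formula for the closed form $u\,dZ$, with a Gaussian kernel, underlies [BT]. Showing that a Cauchy integral vanishes on one side of a curve and then reading off its jump is a device used by Lewy [L] and Wermer [W]. The representation of CR functions as jumps is due to Andreotti and Hill [AH] and Chirka [Ch]. The kernel $1/(Z-\zeta)$ is used in [CDM] for vector fields whose first integrals are homeomorphisms, which we do not assume. From [BH1] we keep the standard choice of coordinates and the example for the converse.

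Section 1 states the theorem and proves the uniqueness assertion, and Section 2 proves the converse. The Appendix contains proofs of the two classical facts about holomorphic functions that we use.

## 1. Cauchy integrals and strong uniqueness

Assume that $L$ is *locally integrable* at the origin. This means that it has a *first integral* there, that is, a smooth function $Z$ with $LZ=0$ and $dZ(0,0)\ne0$. Since $Z_y=-aZ_x$, we have $Z_x\neq0$ on the closure of any sufficiently small rectangle
$$
Q=(-r,r)\times(0,T).
$$
We handle the traces of a bounded solution by means of a primitive.

**Lemma 1.1.** *If $u\in L^\infty(Q)$ and $Lu=0$, there is a Lipschitz function $v$ on $\overline Q$ with $dv=u\,dZ$. The bounded functions*
$$
x\mapsto v_x(x,y)/Z_x(x,y),\qquad 0\le y\le T, \tag{1.1}
$$
*agree with $u(\cdot,y)$ for almost every $y$, and depend continuously on $y$ as elements of $\mathcal D'(-r,r)$.*

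*Proof.* We have $d(u\,dZ)=(Lu)\,dy\wedge dZ=0$ in the sense of distributions. The mollifications of $u\,dZ$ are therefore closed and uniformly bounded on rectangles that exhaust $Q$. Their primitives, normalized to vanish at the center of $Q$, are uniformly Lipschitz. A subsequence converges locally uniformly to a Lipschitz primitive $v$ of $u\,dZ$, and $v$ extends to $\overline Q$. The remaining assertions follow from $v_x=uZ_x$ and the uniform continuity of $v$. ∎

From now on $u(\cdot,y)$ denotes the function (1.1), which is the trace of $u$ at height $y$. In particular, the weak boundary value
$$
bu=\lim_{y\searrow0}u(\cdot,y)=u(\cdot,0)
$$
exists and is bounded. The quotient (1.1) does not depend on how the horizontal lines are parametrized. Hence $bu$ transforms as a function under changes of coordinates that preserve $y$.

Write $L=X+iY$ with $X$ and $Y$ real. The field $L$ is *elliptic* at the points where $X$ and $Y$ are linearly independent.

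**Theorem 1.2** (Berhanu–Hounie). *Let $L=\partial_y+a(x,y)\partial_x=X+iY$ be smooth on $(-A,A)\times(-B,B)$ and locally integrable at the origin. Consider the condition*

> (E) *the integral curve of $X$ through the origin contains points $p_n=(x_n,y_n)\to(0,0)$, with $y_n>0$, at which $L$ is elliptic.*

*If* (E) *holds, there is $0<\delta<A$ such that every $u\in L^\infty((-A,A)\times(0,B))$ satisfying*
$$
Lu=0\ \text{ for }y>0,\qquad \int_{-\delta}^{\delta}\ln|bu(x)|\,dx=-\infty \tag{1.2}
$$
*vanishes on $(-\delta,\delta)\times(0,\delta)$.*

*If* (E) *fails, then for every sufficiently small $\delta>0$ some $u\in C^\infty((-\delta,\delta)\times[0,\delta))$ satisfies* (1.2) *and is nonzero at points of $\{y>0\}$ arbitrarily close to the origin.*

*Proof.* Normalize the first integral so that $Z(0,0)=0$ and $Z_x(0,0)=1$. Take $(\operatorname{Re}Z,y)$ as new coordinates, again written $(x,y)$. Then, for small $r$ and $T$,
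$$
Z=x+i\varphi(x,y),\qquad \varphi(0,0)=0,\qquad |\varphi_x|\le\tfrac12\ \text{ on }\overline Q, \tag{1.3}
$$
with $\varphi$ real. Since $Ly=1$ and $LZ=0$,
$$
L=\frac{\partial}{\partial y}-\frac{i\varphi_y}{1+i\varphi_x}\frac{\partial}{\partial x},
\qquad
Y=-\frac{\varphi_y}{1+\varphi_x^2}\frac{\partial}{\partial x}. \tag{1.4}
$$
Thus $L$ is elliptic where $\varphi_y\ne0$, and $L=X=\partial_y$ where $\varphi_y=0$. The integral curves of $X$ are parametrized by $y$, because $Xy=1$.

Assume (E). If $\varphi(0,y)$ vanished for all small $y\ge0$, the integral curve from the origin would begin with a vertical segment free of elliptic points, contrary to (E). So we may choose $T$ with $\varphi(0,T)\ne0$. Replacing $(x,Z)$ by $(-x,-Z)$ if necessary, we have $\varphi(0,T)>0$. After decreasing $r$, there is $h>0$ such that
$$
\varphi(x,T)>\varphi(x,0)+h,\qquad |x|\le r. \tag{1.5}
$$

Choose $\delta$ so that the set $(-\delta,\delta)\times[0,\delta)$ of the original coordinates lies in the set $(-r/2,r/2)\times[0,T)$ of the new ones. This choice does not involve $u$. Let $u$ be bounded and satisfy (1.2). Since $\ln|bu|$ is bounded above, in the new coordinates we have
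$$
\int_{-r/2}^{r/2}\ln|bu(x)|\,dx=-\infty. \tag{1.6}
$$
We shall show that $u=0$ on $Q$. We need the jump formula and the classical uniqueness theorem in the following form, proved in the Appendix.

**Lemma 1.3.** *Let $z(x)=x+i\phi(x)$, where $\phi\in C^\infty[-r,r]$ is real and $|\phi'|\le\frac12$, and let $f\in L^\infty(-r,r)$.*

(a) *Put*
$$
C(\zeta)=\frac1{2\pi i}\int_{-r}^{r}\frac{f(t)z'(t)}{z(t)-\zeta}\,dt .
$$
*The functions $C(z(x)+i\epsilon)-C(z(x)-i\epsilon)$, $\epsilon>0$, are uniformly bounded and converge to $f$ in $L^1(-r,r)$ as $\epsilon\searrow0$.*

(b) *Let $0<\rho\le r$ and $h>0$. Let $F$ be bounded and holomorphic on*
$$
\Omega=\{z(x)+it:\ |x|<\rho,\ 0<t<h\},
$$
*and suppose that $F(z(\cdot)+i\epsilon)\to f$ in $L^1(-\rho,\rho)$ as $\epsilon\searrow0$. If $\int_I\ln|f|\,dx=-\infty$ for some compact interval $I\subset(-\rho,\rho)$, then $f=0$ a.e. on $(-\rho,\rho)$.*

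Returning to the theorem, let $v$ be the primitive given by Lemma 1.1, and put $Q_y=(-r,r)\times(0,y)$ for $0<y\le T$. If $|\zeta|>\max_{\overline Q}|Z|$, the function $g=1/(Z-\zeta)$ is smooth on $\overline Q$, and both $dg$ and $dv$ are multiples of $dZ$. Green's formula on a rectangle holds for forms with Lipschitz coefficients. Integrating by parts along $\partial Q_y$ and then applying it, we get
$$
\int_{\partial Q_y}\frac{dv}{Z-\zeta}=-\int_{\partial Q_y}v\,dg=-\iint_{Q_y}dv\wedge dg=0. \tag{1.7}
$$

Let $S$ be the strip $|\operatorname{Re}\zeta|<r$. For $0\le y\le T$, the graph $\gamma_y=\{x+i\varphi(x,y):|x|<r\}$ divides $S$ into two unbounded connected open sets, and
$$
C_y(\zeta)=\frac1{2\pi i}\int_{-r}^{r}\frac{u(x,y)Z_x(x,y)}{Z(x,y)-\zeta}\,dx
$$
is holomorphic on $S\setminus\gamma_y$. Let $2\pi iH_y(\zeta)$ be the integral of $dv/(Z-\zeta)$ over the two vertical sides of $\partial Q_y$. Since $Z$ maps these sides into $\partial S$, the function $H_y$ is holomorphic on all of $S$. By (1.1), identity (1.7) reads
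$$
C_0(\zeta)-C_y(\zeta)+H_y(\zeta)=0\qquad\text{for }\zeta\in S,\ |\zeta|\text{ large}. \tag{1.8}
$$

**Step 1: $bu=0$ on $(-r,r)$.** Put $F=C_0-C_T+H_T$ and $z(x)=Z(x,0)$. By (1.5), $\gamma_T$ lies above $\gamma_0$. So $F$ is holomorphic between these curves, and also on the part of $S$ below $\gamma_0$. On the latter set $F=0$, by (1.8) and the identity theorem.

Fix $r/2<\rho<r$. The function $H_T-C_T$ is holomorphic near the compact set $\{z(x)+it:|x|\le\rho,\ |t|\le h\}$. Therefore, uniformly for $|x|\le\rho$ and $0<\epsilon<h$,
$$
\begin{aligned}
F(z(x)+i\epsilon)&=F(z(x)+i\epsilon)-F(z(x)-i\epsilon)\\
&=C_0(z(x)+i\epsilon)-C_0(z(x)-i\epsilon)+O(\epsilon).
\end{aligned}
$$
By Lemma 1.3(a), $F$ is bounded on $\Omega$ and $F(z(\cdot)+i\epsilon)\to bu$ in $L^1(-\rho,\rho)$. By (1.6) and Lemma 1.3(b), $bu=0$ a.e. on $(-\rho,\rho)$. Now let $\rho\nearrow r$.

**Step 2: $u=0$ on $Q$.** Step 1 gives $C_0=0$. Fix $0<y\le T$. By (1.8) and the identity theorem, $C_y=H_y$ on both components of $S\setminus\gamma_y$. Since $H_y$ is continuous on $S$,
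$$
C_y(Z(x,y)+i\epsilon)-C_y(Z(x,y)-i\epsilon)\longrightarrow0\qquad(\epsilon\searrow0)
$$
for every $|x|<r$. By Lemma 1.3(a), the same functions converge to $u(\cdot,y)$ in $L^1(-r,r)$. Hence $u(\cdot,y)=0$, which proves the first assertion of the theorem.

**Remark.** Neither (1.8) nor Step 2 uses (1.5). They therefore show, for every locally integrable $L$, that a bounded one-sided solution with $bu=0$ vanishes near the origin.

## 2. Completion of the proof of Theorem 1.2

Suppose that (E) fails, and use the coordinates (1.3). For small $T$, the arc $0<y\le T$ of the integral curve of $X$ through the origin contains no elliptic point. By (1.4), $\varphi_y=0$ and $X=\partial_y$ along this arc. So the arc is the segment $\{0\}\times(0,T]$, and $\varphi(0,y)=0$ for $0\le y\le T$. It follows from (1.3) that $|\varphi(x,y)|\le|x|/2$ on $\overline Q$.

Following [BH1, Section 2], define on $\overline Q$
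$$
u(x,y)=\begin{cases}\exp(-1/Z(x,y)),&x>0,\\ 0,&x\le0.\end{cases}
$$
For $x>0$ we have $|Z|\ge x$ and
$$
\operatorname{Re}\frac1Z=\frac{x}{x^2+\varphi^2}\ge\frac4{5x}.
$$
Each derivative of $u$ is therefore $O(x^{-N}e^{-4/(5x)})$ as $x\searrow0$, for some $N$ and uniformly in $y$. Hence $u\in C^\infty(\overline Q)$. The equation $Lu=0$ holds for $x\ne0$ because $LZ=0$, and for $x=0$ by continuity.

Since $bu(x)=0$ for $x\le0$, the integral of $\ln|bu|$ over any interval about the origin is $-\infty$. On the other hand, $u$ has no zeros in $x>0$. In the original coordinates, the restriction of $u$ to $(-\delta,\delta)\times[0,\delta)$ has the required properties for every sufficiently small $\delta$. ∎

## Appendix

*Proof of Lemma 1.3.* (a) Extend $\phi$ to a $C^1$ function on $\mathbb R$ with $|\phi'|\le\frac12$. Let $w=fz'$ on $(-r,r)$ and $w=0$ elsewhere. Denote the difference in the statement by $J_\epsilon(x)$. The substitution $t=x+\epsilon s$ gives
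$$
J_\epsilon(x)=\frac1\pi\int_{\mathbb R}\frac{\epsilon\,w(t)\,dt}{\epsilon^2+(z(t)-z(x))^2}
=\int_{\mathbb R}w(x+\epsilon s)K_\epsilon(x,s)\,ds,
$$
where
$$
K_\epsilon(x,s)=\frac1{\pi(1+q^2)},\qquad q=\frac{z(x+\epsilon s)-z(x)}{\epsilon}.
$$
Since $\operatorname{Re}q=s$ and $|\operatorname{Im}q|\le|s|/2$, we have $\operatorname{Re}(q^2)\ge\frac34s^2$. Thus $|K_\epsilon|\le(1+s^2)^{-1}$ and $|J_\epsilon|\le\pi\|w\|_\infty$.

As $\epsilon\searrow0$, $K_\epsilon$ converges pointwise to
$$
K_0(x,s)=\frac1{\pi(1+z'(x)^2s^2)},
$$
and $\int_{\mathbb R}K_0(x,s)\,ds=1/z'(x)$ because $\operatorname{Re}z'(x)>0$. Consequently
$$
\|J_\epsilon-f\|_{L^1(-r,r)}\le
\int_{\mathbb R}\frac{\|w(\cdot+\epsilon s)-w\|_{L^1(\mathbb R)}}{1+s^2}\,ds
+\|w\|_\infty\int_{-r}^{r}\int_{\mathbb R}|K_\epsilon-K_0|\,ds\,dx .
$$
Both terms tend to zero, by dominated convergence and the continuity of translations in $L^1$.

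(b) Suppose that $f$ is not zero a.e. on $(-\rho,\rho)$. Then $F\not\equiv0$, and we may assume $|F|\le1$. Choose a domain $D\subset\Omega$ bounded by a smooth Jordan curve that contains $z(I)$ and stays away from the top and lateral sides of $\Omega$. The image under $(x,t)\mapsto z(x)+it$ of a suitable rectangle with smoothed corners will do. Then $\overline D+i\epsilon\subset\Omega$ for small $\epsilon>0$.

Pick $\zeta_0\in D$ with $F(\zeta_0)\ne0$, and let $\Phi$ map $D$ conformally onto the unit disc with $\Phi(\zeta_0)=0$. By Kellogg's theorem [P, Theorem 3.5], a conformal map between a smoothly bounded Jordan domain and the disc extends to a $C^1$ diffeomorphism of the closures. So $|\Phi'|\ge2\pi c$ on $\partial D$ for some $c>0$. The sub-mean value inequality on the disc, together with $\ln|F|\le0$ and $|z'|\ge1$, gives
$$
\ln|F(\zeta_0+i\epsilon)|
\le\frac1{2\pi}\int_{\partial D}\ln|F(\zeta+i\epsilon)|\,|\Phi'(\zeta)|\,|d\zeta|
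\le c\int_I\ln|F(z(x)+i\epsilon)|\,dx .
$$
Let $\epsilon\searrow0$ along a sequence for which $F(z(x)+i\epsilon)\to f(x)$ a.e. Fatou's lemma, applied to the nonnegative functions $-\ln|F(z(x)+i\epsilon)|$, yields
$$
c\int_I\ln|f(x)|\,dx\ge\ln|F(\zeta_0)|>-\infty,
$$
contrary to the hypothesis. ∎
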